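# A short proof of the extension-code formula for DNA coverage depth

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bertuzzo, Ravagnani and Yaakobi expressed the coverage depth of a linear code through the weight distributions of its extension codes. Their proof expands powers of $q$ in Gaussian coefficients and then performs two successive inversions. We give a short, self-contained proof that needs no inversion. Up to sign, the constants in their formula are the coefficients of the polynomial $\prod_{i=1}^n (q^i-z)/(q^i-1)$, which equals $1$ at $z=1$ and vanishes at $z=q,\dots,q^n$. The same proof shows that extension degrees up to $\min(k,\,n-k-d+1)$ suffice, in place of degrees up to $n$.

## 1. Introduction

Let $C\subseteq\mathbb F_q^n$ be a linear code of dimension $k\ge1$ and minimum distance $d$, with generator matrix $G$. Zero columns and repeated columns are allowed. Draw column indices independently and uniformly from $[n]=\{1,\dots,n\}$, and let $T$ be the number of draws until the drawn columns have rank $k$. The *coverage depth problem*, introduced in [1] as a model of reading data stored in DNA, asks for $\mathbb E[C]:=\mathbb E[T]$.

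For $m\ge1$, let $C_m=C\otimes_{\mathbb F_q}\mathbb F_{q^m}$ be the code generated by $G$ over $\mathbb F_{q^m}$, and let $C_0$ be the zero code. Write $W_\ell(C_m)$ for the number of words of Hamming weight $\ell$ in $C_m$. Put

$$
H_j=\sum_{i=1}^j\frac1i,\qquad D_j=\prod_{i=1}^j(q^i-1),\qquad {j\brack m}_q=\frac{D_j}{D_mD_{j-m}} .
$$

Empty sums are $0$ and empty products are $1$. The main theorem of [2] is the following.

**Theorem 1** (Bertuzzo, Ravagnani and Yaakobi [2, Theorem 6.3]). *We have*

$$
\mathbb E[C]=n(H_n-H_{d-1})-\sum_{r=k}^{n-d}\frac1{\binom{n-1}{r}}\sum_{\ell=0}^{n-r}\binom{n-\ell}{r}\sum_{m=0}^{n}(-1)^m\,W_\ell(C_m)\,\gamma(q,m,n), \tag{1}
$$

*where*

$$
\gamma(q,m,N)=\sum_{j=m}^{N}\Bigg(\prod_{\nu=0}^{j-1}\frac1{q^j-q^\nu}\Bigg)q^{\binom j2+\binom{j-m}2}{j\brack m}_q .
$$

### Previous work

The only earlier proof of Theorem 1 that I know is the original one. It reduces $\mathbb E[C]$ to counting the sets of columns of full rank, following [3, Lemma 1]. A double count then gives a linear system for the numbers of sets of each rank. That system is solved using an identity that counts matrices by rank, followed by two $q$-binomial inversions [2, Lemmas 6.5–6.7].

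Two later papers give other general formulas for $\mathbb E[C]$. Gross, Grunbaum, Bertuzzo, Yaakobi and Ravagnani [4] express it as a sum over the complete flags of $\mathbb F_q^k$. Kong, Elishco, Wang and Duman [5] use Möbius inversion on the subspace lattice to prove

$$
\mathbb E[C]=\sum_{U\lneq\mathbb F_q^k}\frac{(-1)^{\operatorname{codim}U-1}\,q^{\binom{\operatorname{codim}U}{2}}}{1-\pi(U)}, \tag{2}
$$

where $\pi(U)$ is the fraction of columns lying in $U$. Neither formula involves extension codes. To reach (1) from (2), one must still convert subspace counts into extension-code weights and then rearrange the sum.

It is also known that the extension codes together determine the Tutte polynomial of $C$, and hence the numbers of full-rank sets [6, 7]. This explains why a formula like (1) exists, but does not by itself identify the constants $\gamma$.

### What is new

The contribution is a simpler proof of Theorem 1, exactly as stated. The new step is Lemma 2: the generating polynomial of the constants $\gamma$ telescopes to a product, and this product tests for full rank. No linear system has to be solved. Section 3 records three by-products: a smaller range of extension degrees, a closed form for $\gamma$, and a shorter formula for $\mathbb E[C]$.

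The other ingredients are known, and are proved again here. The coupon-collector reduction is that of [2, 3]. The double count goes back to MacWilliams [8] and is used for extension codes in [2, 7]. The product in Lemma 2 is a Lagrange interpolation polynomial. Recovering the distribution of a rank from the moments of $q^{\mathrm{rank}}$ is a familiar idea in arithmetic statistics; see Heath-Brown [9] and the survey [10].

## 2. The proof

We use the finite $q$-binomial theorem,

$$
\sum_{m=0}^{j}q^{\binom{j-m}2}{j\brack m}_q(-z)^m=\prod_{i=0}^{j-1}(q^i-z). \tag{3}
$$

It follows by induction on $j$: multiply by $q^j-z$ and use ${j+1\brack m}_q={j\brack m-1}_q+q^m{j\brack m}_q$.

**Lemma 2.** *For every $N\ge0$,*

$$
\sum_{m=0}^N\gamma(q,m,N)(-z)^m=P_N(z),\qquad\text{where}\quad P_N(z):=\prod_{i=1}^N\frac{q^i-z}{q^i-1}.
$$

*Proof.* We have $\prod_{\nu=0}^{j-1}(q^j-q^\nu)=q^{\binom j2}D_j$. Insert the definition of $\gamma$ and sum over $m$ first, using (3). The left side becomes

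$$
\sum_{j=0}^N\frac1{D_j}\prod_{i=0}^{j-1}(q^i-z).
$$

The term $j=0$ is $1=P_0(z)$. For $j\ge1$, write the first factor $1-z$ as $(q^j-z)-(q^j-1)$. This shows that the $j$-th term is $P_j(z)-P_{j-1}(z)$, so the sum telescopes to $P_N(z)$. ∎

**Proof of Theorem 1.** For $S\subseteq[n]$, let $G_S$ consist of the columns of $G$ indexed by $S$, and put $a(S)=k-\operatorname{rank}G_S$. Call $S$ *spanning* if $a(S)=0$, that is, if no nonzero word of $C$ vanishes on $S$. Let $\alpha_r$ be the number of spanning sets of size $r$. No set of size less than $k$ is spanning. Every set of size greater than $n-d$ is spanning, because a nonzero word has at most $n-d$ zeros.

*Step 1: waiting times.* Imagine that the draws continue forever. By symmetry, the first $r$ distinct indices form a uniformly random $r$-set. Given this set, the wait for the next new index has mean $n/(n-r)$. That wait is part of $T$ exactly when the set is not spanning. Hence

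$$
\mathbb E[C]=\sum_{r=0}^{n-d}\frac n{n-r}\Bigg(1-\frac{\alpha_r}{\binom nr}\Bigg)=n(H_n-H_{d-1})-\sum_{r=k}^{n-d}\frac{\alpha_r}{\binom{n-1}r}. \tag{4}
$$

*Step 2: counting spanning sets.* The rank of a matrix does not change under field extension. So, for $m\ge1$, each word of $C_m$ is $uG$ for a unique $u\in\mathbb F_{q^m}^k$, and the equation $uG_S=0$ has $q^{m\,a(S)}$ solutions. Thus exactly $q^{m\,a(S)}$ words of $C_m$ vanish on $S$. This is also true for $m=0$.

A word of weight $\ell$ vanishes on $\binom{n-\ell}r$ sets of size $r$. Counting the pairs (word, $r$-set on which it vanishes) in two ways gives

$$
\sum_{\ell=0}^{n-r}\binom{n-\ell}rW_\ell(C_m)=\sum_{|S|=r}q^{m\,a(S)}.
$$

Multiply by $(-1)^m\gamma(q,m,n)$, sum over $0\le m\le n$, and apply Lemma 2:

$$
\sum_{\ell=0}^{n-r}\binom{n-\ell}r\sum_{m=0}^n(-1)^m\,W_\ell(C_m)\,\gamma(q,m,n)=\sum_{|S|=r}P_n\big(q^{a(S)}\big)=\alpha_r. \tag{5}
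$$

The last equality holds because $0\le a(S)\le n$, while $P_n(1)=1$ and $P_n(q)=\dots=P_n(q^n)=0$. Substituting (5) into (4) gives (1). ∎

### Comparison with the original proof

Both proofs use the $q$-binomial theorem and a double count. They differ as follows.

| Task | In [2] | Here |
|---|---|---|
| Reduce to spanning sets | Proposition 4.2 (proof omitted) and Corollary 5.2 | Step 1 |
| Count extension words vanishing on a set | Expansion into matrices over a field basis, and Lemma 6.4 | Rank–nullity |
| Extract $\alpha_r$ | Auxiliary counts for every rank, a matrix-counting identity (Lemma 6.5), two inversions (Lemmas 6.6 and 6.7), and rearrangement of a triple sum | One telescoping sum (Lemma 2) |

## 3. By-products

Nothing in this section is needed for Theorem 1. Let $\delta=n-k-d+1$ be the Singleton defect of $C$.

**Corollary 3** (fewer extensions). *Formula (1) remains true when its innermost sum is replaced by*

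$$
\sum_{m=0}^N(-1)^m\,W_\ell(C_m)\,\gamma(q,m,N),
$$

*for any integer $N\ge\min(k,\delta)$. If $G$ has no zero column, any $N\ge\min(k-1,\delta)$ may be used.*

*Proof.* The proof of (5) works with $P_N$ in place of $P_n$, provided that $a(S)\le N$ whenever $k\le|S|\le n-d$. For such a set $S$ we have $a(S)\le k$, and $a(S)\le k-1$ if no column is zero. Moreover, adding $n-d+1-|S|\le\delta$ further indices makes $S$ spanning. Each index raises the rank by at most one, so $a(S)\le\delta$. ∎

For example, if $\delta=1$, then only $r=k$ occurs and we may use $P_1(z)=(q-z)/(q-1)$. This gives

$$
\mathbb E[C]=n(H_n-H_{d-1})-\frac{\binom nk-W_d(C)/(q-1)}{\binom{n-1}k}.
$$

The ternary Golay codes $[11,6,5]_3$ and $[12,6,6]_3$ both have $\delta=1$, with $W_d=132$ and $W_d=264$ respectively. We obtain $\mathbb E[C]\approx8.416$ and $\mathbb E[C]\approx8.124$, the values found by a separate argument in [2, Section 5].

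**Corollary 4** (closed form of the constants). *For $0\le m\le N$,*

$$
\gamma(q,m,N)=\frac{q^{\binom{N-m+1}2}}{D_m\,D_{N-m}}.
$$

*Proof.* Write $P_N(z)=q^ND_N^{-1}\prod_{i=0}^{N-1}(q^i-z/q)$. By (3), the coefficient of $(-z)^m$ is $q^{N-m+\binom{N-m}2}{N\brack m}_q/D_N$. Now apply Lemma 2. ∎

The last by-product is an extension-code counterpart of (2) and of the tail formula that accompanies it in [5].

**Corollary 5** (a shorter formula). *For every integer $t\ge0$, with the convention $0^0=1$,*

$$
\Pr(T>t)=\sum_{m=1}^k(-1)^{m-1}\gamma(q,m,k)\sum_{\ell=1}^nW_\ell(C_m)\Big(1-\frac\ell n\Big)^t .
$$

*Consequently,*

$$
\mathbb E[C]=n\sum_{m=1}^k\frac{(-1)^{m-1}\,q^{\binom{k-m+1}2}}{D_m\,D_{k-m}}\sum_{\ell=1}^n\frac{W_\ell(C_m)}{\ell}.
$$

*Proof.* Let $S$ be the set of indices seen in the first $t$ draws. Since $0\le a(S)\le k$, Lemma 2 shows that the indicator of the event $T>t$ is

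$$
P_k(1)-P_k\big(q^{a(S)}\big)=\sum_{m=1}^k(-1)^{m-1}\gamma(q,m,k)\big(q^{m\,a(S)}-1\big).
$$

By Step 2, $q^{m\,a(S)}-1$ is the number of nonzero words of $C_m$ vanishing on $S$. A fixed word of weight $\ell$ vanishes on $S$ with probability $(1-\ell/n)^t$. Taking expectations proves the first formula. For the second, use $\mathbb E[T]=\sum_{t\ge0}\Pr(T>t)$, sum the geometric series, and apply Corollary 4. ∎
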